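\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\bY}{{\bar{Y}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
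\newcommand{\IV}{\mathrm{IV}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Enriques surfaces over the integers]
{A short proof of Schr\"oer's theorem on Enriques surfaces over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schr\"oer's theorem that families of Enriques
surfaces over $\ZZ$ do not exist. The main idea is to restrict invertible
sheaves to the half-fibers of genus-one fibrations over the field with two
elements. The Picard groups of these curves are so small that a fiber of type
$\II^*$ must occur. Such a fiber leads to a global vector field, which
obstructs lifting to $\ZZ/4\ZZ$. The argument needs no jacobian fibrations or
Weierstra\ss{} equations, and no classification of rational elliptic surfaces
or of exceptional Enriques surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

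What prevents a variety over $\QQ$ from having good reduction at every prime?
For number fields the obstruction is Minkowski's bound on the discriminant.
Fontaine \cite{Fo85,Fo93} and Abrashkin \cite{Ab} found ramification bounds
that play the same role in higher dimensions. These exclude abelian varieties,
and also K3 surfaces and bielliptic surfaces. Among the surfaces with $c_1=0$
this leaves the Enriques surfaces, whose cohomology is too small for such
methods and whose K3 covering may degenerate at $p=2$. Schr\"oer settled this
case (\cite{Sch23}, Theorem 5.1), and our purpose is to give a simpler proof
of his result.

\begin{maintheorem}
{\rm (see Thm.\ \ref{main})}
No smooth proper algebraic space over $\ZZ$ has Enriques surfaces as its
geometric fibers.
\end{maintheorem}

Schr\"oer's proof seems to be the only one so far; see \cite{BMP} for a recent
account of surfaces over the integers. He first shows that the fiber over
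$\FF_2$ would have constant Picard scheme. He then passes to the jacobians of
its genus-one fibrations, and uses Lang's classification of rational elliptic
surfaces to arrive at eleven Weierstra\ss{} equations and fifteen
configurations of fibers. These are eliminated one after another
(\cite{Sch23}, Sections 8--14), unless the surface is exceptional in the sense
of Ekedahl and Shepherd-Barron \cite{ESB}. Finally, exceptional surfaces do
not lift to $\ZZ/4\ZZ$, by \cite{Sch21}.

We keep the first and the last step, which are short and are proved again
below. Everything in between is replaced by a direct proof of the following
statement.

\begin{maintheorem}
{\rm (see Thm.\ \ref{vector field over F2})}
Every Enriques surface over $\FF_2$ with constant Picard scheme carries a
non-zero global vector field.
\end{maintheorem}

By \cite{ESB}, Theorem B this is equivalent to \cite{Sch23}, Theorem 15.1,
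although we do not use the equivalence.

The idea is as follows. A half-fiber $F$ with numerical class $f$ determines a
lattice $f^\perp/\ZZ f$ of type $E_8$. By Riemann--Roch, a root whose
restriction to $F$ is trivial is a combination of fiber components. Over
$\FF_2$, the restrictions take values in a group of order at most two, so
there are very many such roots. If no fiber has type $\II^*$, this forces a
half-fiber with at least five components, while the simple fibers contain at
most two $(-2)$-curves. But for a suitable second fibration, all components of
this half-fiber except one lie in simple fibers. Hence some fibration has a
fiber of type $\II^*$, and this is the only configuration that we have to
examine.

Several ingredients come from earlier work. Detecting roots by restriction to
a curve of genus one is familiar for anticanonical rational surfaces
\cite{Lo}. The descent of curves and fibrations to $\FF_2$ and the use of
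the number of rational points are taken from \cite{Sch23}. The results of
Section \ref{pairs} are essentially known (\cite{Co}, \cite{CD}, \cite{DM}),
and those of Section \ref{form} are special cases or variants of results in
\cite{ESB}; we include short proofs for what we need. A reduction to fibers of
type $\II^*$ also appears, for a different problem, in the work of Martin,
Mezzedimi and Veniani \cite{MMV}. The new part is the restriction argument
over $\FF_2$ in Section \ref{F2}, together with its use in Section
\ref{proof}. Apart from standard facts, we quote three results, on which the
original proof relies as well: the structure of the Picard scheme in families
\cite{EHS}, Fontaine's theorem \cite{Fo93}, and the Deligne--Illusie
decomposition \cite{DI}.

Here is the plan of the paper. In Section \ref{roots} we recall the basic
facts on genus-one fibrations and give the criterion for a root to be
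vertical. Section \ref{pairs} deals with pairs of fibrations. In Section
\ref{form} we construct vector fields from fibers of type $\II^*$, and in
Section \ref{F2} we show that such fibers occur over $\FF_2$. Section
\ref{families} contains the passage from $\ZZ$ to $\FF_2$. The two theorems
are deduced in Section \ref{proof}.

\section{Genus-one fibrations and vertical roots}
\label{roots}

In the first three sections, $Y$ is a \emph{classical} Enriques surface over
an algebraically closed field of characteristic two. Classical means that
$\omega_Y$ has order two in the Picard group. We use the following standard
facts (\cite{BM}; \cite{Il}, Section II.7.3; \cite{CDL}, in particular
Corollary 2.2.9 and Theorem 4.10.3).

\begin{enumerate}
\item[(E1)]
We have $h^1(\O_Y)=h^2(\O_Y)=0$ and $h^0(\Omega^1_Y)=1$, and the Betti numbers
satisfy $b_1=0$ and $b_2=10$. The group
$\Num(Y)=\Pic(Y)/\langle\omega_Y\rangle$ is an even unimodular lattice of
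signature $(1,9)$. The integral curves with negative self-intersection are
smooth rational $(-2)$-curves.

\item[(E2)]
There are primitive nef classes $f\in\Num(Y)$ with $f^2=0$. Each of them is
the class of exactly two effective divisors $F$ and $F'$, the
\emph{half-fibers}, and $2F,2F'$ are the multiple fibers of a genus-one
fibration $Y\to\PP^1$. The sheaf $\O_F(F)\simeq\omega_Y|F$ has order two.

\item[(E3)]
A half-fiber $F$ is either a smooth curve of genus one, or it is
\emph{additive}, that is, of Kodaira type $\II$, $\III$, $\IV$, $\I_n^*$,
$\IV^*$, $\III^*$ or $\II^*$. In the additive case, the group scheme
$\Pic^0_F$ of invertible sheaves with degree zero on every component is
$\GG_a$.
\end{enumerate}

Riemann--Roch reads $\chi(\shL)=1+\shL^2/2$. So an invertible sheaf with
$\shL^2\geq0$ that has positive intersection with some nef class admits a
non-zero section.

Fix a class $f$ as in (E2). From now on, the word \emph{fiber} by itself means
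a simple fiber or a half-fiber, so its class is $2f$ or $f$. A divisor is
\emph{vertical} if it is supported on fibers. The lattice
$$
\Lambda=f^\perp/\ZZ f
$$
is the negative-definite lattice $E_8$. It is generated by its \emph{roots},
the vectors of square $-2$. The components of a fiber with $r+1$ components
span a root lattice of rank $r$ in $\Lambda$, whose type is determined by the
Kodaira symbol in the usual way. We write
$$
R\subset\Lambda
$$
for the orthogonal sum of these lattices, taken over all fibers. Note that
$R=\Lambda$ if and only if there is a fiber of type $\II^*$.

\begin{lemma}
\label{root lemma}
Let $\shL$ be an invertible sheaf with $\shL^2=-2$ whose restriction to a
half-fiber $F$ is trivial. Then the class of $\shL$ in $\Lambda$ lies in $R$.
\end{lemma}

\begin{proof}
Both $\shL$ and $\shL(-F)$ have self-intersection $-2$, hence $\chi=0$. The
exact sequence
$$
0\lra\shL(-F)\lra\shL\lra\O_F\lra0
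$$
shows that one of them has non-zero cohomology, and this one has
$h^0+h^2=h^1>0$. By Serre duality, its numerical class or the negative of it
is effective. An effective divisor orthogonal to $f$ is vertical.
\end{proof}

We shall combine this with two well-known properties of $E_8$ (see \cite{CS},
Chapter 4, \S8, and \cite{OS}).

\begin{enumerate}
\item[(L1)]
Sublattices of type $A_1,A_2,D_4$ have orthogonal complements of type
$E_7,E_6,D_4$, respectively.
\item[(L2)]
A sublattice of index two has type $E_7\oplus A_1$ or $D_8$. Indeed, it
consists of the $x$ with $x\cdot w$ even, for some $w$ of square $-2$ or $-4$.
\end{enumerate}

\section{Pairs of genus-one fibrations}
\label{pairs}

We keep the class $f$, and look for a second fibration that meets the first
one minimally. Call $g\in\Num(Y)$ a \emph{partner} of $f$ if $g^2=0$ and
$f\cdot g=1$. Partners exist: by unimodularity there is some $x$ with
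$f\cdot x=1$, and we may take $g=x-(x^2/2)f$. Every partner is primitive and
effective. So a nef partner defines another genus-one fibration.

The first lemma is a special case of Cossec's description of isotropic
sequences \cite{Co}.

\begin{lemma}
\label{dichotomy}
Let $g$ be a partner that is non-negative on all vertical curves. Then either
$g$ is nef, or $g=f+C$ for some $(-2)$-curve $C$.
\end{lemma}

\begin{proof}
If the effective class $g$ is not nef, there is a $(-2)$-curve $C$ with
$m=-g\cdot C>0$. It is not vertical, so $f\cdot C>0$. The reflection in $C$
preserves the closure of the positive cone, and sends $g$ to $g'=g-mC$. Hence
$$
0\leq f\cdot g'=1-m(f\cdot C).
$$
This gives $m=f\cdot C=1$ and $f\cdot g'=0$. Since $g'$ is isotropic and
$\Lambda$ is definite, $g'$ is a multiple of $f$. From $g'\cdot C=1$ we get
$g'=f$.
\end{proof}

The next statement is a weak form of \cite{CD}, Theorem 3.4.1.

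\begin{proposition}
\label{nef partner}
If $R\neq\Lambda$, then $f$ has a nef partner.
\end{proposition}

\begin{proof}
Suppose that no partner is nef. If a partner $g$ is negative on an integral
vertical curve $E$, then $E$ is a $(-2)$-curve, and $g+(g\cdot E)E$ is a
partner of smaller degree with respect to a fixed ample class. Partners have
positive degree, so this process stops. By Lemma \ref{dichotomy}, every
partner therefore has the form $f+C+V$, where $C$ is a $(-2)$-curve with
$f\cdot C=1$, and $V\geq0$ is vertical.

Fix one such curve $C$. Any root of $\Lambda$ has a representative
$v\in f^\perp$ with $v\cdot C=0$. Then $2f+C+v$ is a partner. Writing it as
$f+C'+V$ in the above way, we obtain
$$
f+C+v=C'+V.
$$
Intersecting with $C$ gives $-1=C'\cdot C+V\cdot C$. Since $V\cdot C\geq0$,
we must have $C'=C$. So $v=V-f$, and our root lies in $R$. Thus $R=\Lambda$.
\end{proof}

Finally, we need an observation of Dolgachev and Martin (\cite{DM}, Lemma
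3.5).

\begin{lemma}
\label{no common component}
Half-fibers $F$ and $G$ with $F\cdot G=1$ have no common component.
\end{lemma}

\begin{proof}
Let $A$ be the largest divisor with $A\leq F$ and $A\leq G$. Then
$A\cdot F=A\cdot G=0$. If $A\neq0$, it is not proportional to $F$, so
$A^2\leq-2$. This gives $(F-A)\cdot(G-A)=1+A^2<0$, which is impossible for
effective divisors without common component.
\end{proof}

\section{Zeros of the global one-form}
\label{form}

In this section we produce vector fields from certain fibers of type $\II^*$.
Following Ekedahl and Shepherd-Barron \cite{ESB}, we do so by studying the
zeros of the global one-form.

Fix an isomorphism $\omega_Y^{\otimes2}\simeq\O_Y$. For each local generator
$s$ of $\omega_Y$, the square $s^{\otimes2}$ becomes a unit $u$. Changing $s$
multiplies $u$ by a square. So the forms $du/u$ glue to a global one-form
$\eta$. We say that $\eta$ \emph{vanishes on} an effective divisor $B$ if it
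is a section of $\Omega^1_Y(-B)$.

\begin{lemma}
\label{smooth half-fiber}
The form $\eta$ is non-zero, and it has no zero on any smooth half-fiber.
\end{lemma}

\begin{proof}
Let $W$ be either $Y$ or a smooth half-fiber. Suppose that the pullback of
$\eta$ in $H^0(W,\Omega^1_W)$ is zero. Then the units $u|W$ are squares, so
$\omega_Y|W$ has local generators with square $1$. In characteristic two these
are unique, so they glue. But $\omega_Y|W$ is non-trivial. Hence the pullback
is non-zero, and on a smooth curve of genus one it then vanishes nowhere.
\end{proof}

\begin{lemma}
\label{propagation}
Suppose that $\eta$ vanishes on $B$. Let $E,E'$ be $(-2)$-curves with
$$
E\cdot E'=1,\qquad B\cdot E=2,\qquad B\cdot E'\geq-1.
$$
Then $\eta$ vanishes on $B+E$.
\end{lemma}

\begin{proof}
Regard $\eta$ as a section of $\Omega^1_Y(-B)$. For $C=E$ and $C=E'$ consider
the twisted conormal sequence
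$$
0\lra\O_C(-C-B)\lra\Omega^1_Y(-B)|C\lra\Omega^1_C(-B)\lra0.
$$
The term on the right has degree $-2-B\cdot C<0$, so $\eta|C$ is a section of
the term on the left. At the point $E\cap E'$ the two conormal lines are
distinct, so our section has a zero there. But $\O_E(-E-B)$ has degree zero.
Hence $\eta|E=0$.
\end{proof}

Now let $S$ be a fiber of type $\II^*$. We index its components by their
multiplicities:
$$
\begin{tikzpicture}[font=\small,
 v/.style={circle,draw,fill=white,inner sep=0mm,minimum size=1.5ex}]
\draw[thick] (1,0)--(8,0);
\draw[thick] (6,0)--(6,-1);
\foreach \i in {1,...,6}{\node[v,label=above:{$C_{\i}$}] at (\i,0) {};}
\node[v,label=above:{$C_4'$}] at (7,0) {};
\node[v,label=above:{$C_2'$}] at (8,0) {};
\node[v,label=right:{$C_3'$}] at (6,-1) {};
\end{tikzpicture}
$$
Rounding the multiplicities down to even numbers gives the divisor
\begin{align*}
D&=S-C_1-C_3-C_5-C_3'\\
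 &=2C_2+2C_3+4C_4+4C_5+6C_6+4C_4'+2C_2'+2C_3'.
\end{align*}

\begin{lemma}
\label{even part}
The form $\eta$ vanishes on $D$.
\end{lemma}

\begin{proof}
The eight components other than $C_1$ form a Dynkin diagram $E_8$. They
contract to a rational double point, so $\omega_Y$ has a generator $s$ on an
open neighborhood of their union (\cite{Ar62}, Theorem 2.7). The unit
$u=s^{\otimes2}$ is constant on this union. After scaling we have $u=1+h$,
where $h$ vanishes on the eight curves, and $h\neq0$ because $\eta\neq0$.

Let $Z$ be the part of the divisor of $h$ that is supported on the eight
curves. It has non-positive intersection with each of them. The smallest
non-zero effective divisor on these curves with this property is the
fundamental cycle, which for $E_8$ is $S-C_1$ (see \cite{Ar66}). Hence
$Z\geq S-C_1\geq D$. Locally we can thus write $h=a^2b$, where $a^2$ is an
equation for $D$, and then $\eta=a^2\,db/u$.
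\end{proof}

\begin{proposition}
\label{vector field}
Suppose that some $(-2)$-curve $C$ has intersection number one with either
$C_1$ or $C_2'$, and is orthogonal to the other eight components of $S$. Then
$Y$ carries a non-zero global vector field.
\end{proposition}

\begin{proof}
It suffices to find an effective divisor $T\neq0$ with $T^2=0$ on which $\eta$
vanishes. Indeed, $\omega_Y(T)$ then has a non-zero section by Riemann--Roch.
Its product with $\eta\in H^0(Y,\Omega^1_Y(-T))$ is a non-zero section of
$\Omega^1_Y\otimes\omega_Y\simeq\Omega^1_Y\otimes\omega_Y^{-1}$, which is the
tangent sheaf.

Suppose that $C$ meets $C_2'$. Then $D\cdot C=2$ and $D\cdot C_2'=0$. By
Lemmas \ref{even part} and \ref{propagation}, the form $\eta$ vanishes on
$D+C$. This divisor contains
$$
T=C+2C_2'+3C_4'+4C_6+3C_5+2C_4+C_3+2C_3',
$$
which is of type $\III^*$ and has $T^2=0$.

Suppose that $C$ meets $C_1$. Starting with $B=D$, we apply Lemma
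\ref{propagation} four times:
$$
\begin{array}{l|cc|cc}
B & E & E' & B\cdot E & B\cdot E'\\ \hline
S-C_1-C_3-C_5-C_3' & C_1  & C   & 2 & 0\\
S-C_3-C_5-C_3'     & C_3  & C_2 & 2 & -1\\
S-C_5-C_3'         & C_5  & C_4 & 2 & -1\\
S-C_3'             & C_3' & C_6 & 2 & -1
\end{array}
$$
So $\eta$ vanishes on $T=S$.
\end{proof}

\section{Fibrations over the field with two elements}
\label{F2}

Throughout this section, $Y$ is an Enriques surface over $\FF_2$ whose Picard
scheme is constant, and $\bY$ is its base-change to an algebraic closure. Then
$\Pic^\tau_Y=\ZZ/2\ZZ$, so $\bY$ is classical, and $\Pic(Y)=\Pic(\bY)$ because
$\Br(\FF_2)=0$. Our aim is to find a fiber of type $\II^*$.

We begin with some observations from \cite{Sch23}. An effective divisor on
$\bY$ that is alone in its linear system is defined over $\FF_2$, since its
invertible sheaf is. This applies to half-fibers and to $(-2)$-curves. The
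latter are smooth conics over a finite field, hence isomorphic to
$\PP^1_{\FF_2}$. Consequently each genus-one fibration on $\bY$ comes from a
fibration $Y\to\PP^1_{\FF_2}$, with half-fibers $F$ and $F'$ over $0$ and
$\infty$. Reducible fibers contain rational points, so they lie over rational
points. Thus \emph{the only simple fiber that can be reducible lies over $1$},
and
$$
R=R_0\oplus R_1\oplus R_\infty,
$$
where $R_a$ is the root lattice of the fiber over $a$. Furthermore,
$H^2(\bY,\QQ_\ell(1))$ is spanned by classes of divisors on $Y$, by (E1). The
Lefschetz trace formula therefore gives
\begin{equation}
\label{25}
|Y(\FF_2)|=1+10\cdot2+2^2=25.
\end{equation}

The following lemma is the key step. By symmetry, it also holds for $F'$.

\begin{lemma}
\label{restriction}
For each genus-one fibration on $Y$ the following holds.
\begin{enumerate}
\item[(i)]
If $F$ is additive, then $R$ contains every root of $\Lambda$ that is
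orthogonal to $R_0$.
\item[(ii)]
If $F$ is irreducible and $R\neq\Lambda$, then $F$ is smooth with exactly four
rational points, and $R$ has type $D_8$ or $E_7\oplus A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the group of rational points of $\Pic^0_F$. It contains the element
$\tau=\omega_Y|F=\O_F(F)$ of order two. If $F$ is additive then $|P|=2$,
because $\GG_a$ has no twisted forms over a perfect field. If $F$ is smooth
then $|P|=|F(\FF_2)|\leq5$ by the Hasse bound, so $|P|$ is two or four.

An element in the orthogonal complement $R_0^\perp\subset\Lambda$ is
represented by an invertible sheaf on $Y$ with degree zero on each component
of $F$. This sheaf is unique up to powers of $\omega_Y$ and $\O_Y(F)$. So
restriction to $F$ defines a homomorphism
$$
\rho:R_0^\perp\lra P/\langle\tau\rangle.
$$
If a root lies in the kernel, it has a representative that is trivial on $F$,
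since we are free to tensor with $\omega_Y$. By Lemma \ref{root lemma} it
belongs to $R$. In the additive case $\rho$ is zero, and (i) follows.

If $F$ is irreducible then $R_0^\perp=\Lambda$, and the kernel of $\rho$ has
index at most two. By (L2) the kernel is generated by roots, so it is
contained in $R$. If $R\neq\Lambda$, the kernel must have index two and
coincide with $R$. In particular $|P|=4$, and (ii) follows.
\end{proof}

\begin{proposition}
\label{large half-fiber}
Consider a genus-one fibration on $Y$ without a fiber of type $\II^*$. Then
one of its half-fibers has at least five components, and its simple fibers
together contain at most two $(-2)$-curves.
\end{proposition}

\begin{proof}
We have $R\neq\Lambda$, and must show that $R_0$ or $R_\infty$ has rank at
least four, and that $R_1$ has rank at most one.

Suppose first that both half-fibers are additive. By Lemma
\ref{restriction}~(ii) both are reducible. We may assume that $R_0$ has rank
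at most four. Then $F$ has type $\III$, $\IV$ or $\I_0^*$, and $R_0$ is $A_1$,
$A_2$ or $D_4$. By (L1), the complement $R_0^\perp$ is an irreducible root
lattice of rank at least four. By Lemma \ref{restriction}~(i) it equals
$R_1\oplus R_\infty$. Since $R_\infty\neq0$, we get $R_1=0$ and
$R_\infty=R_0^\perp$.

Now suppose that one half-fiber, say $F$, is smooth. By Lemma
\ref{restriction}~(ii) it has four rational points, and $R_1\oplus R_\infty$
is $D_8$ or $E_7\oplus A_1$. We have to exclude $R_1=D_8$ and $R_1=E_7$. The
fiber over $1$ would then be supported on a tree of nine or eight projective
lines, and a tree of $n$ lines has $3n-(n-1)=2n+1$ rational points. If
$R_1=D_8$, then $F'$ is irreducible, so it also has four rational points. If
$R_1=E_7$, then $F'$ has type $\III$ and five rational points. In total, $Y$
would have
$$
4+19+4=27\qquad\text{or}\qquad4+17+5=26
$$
rational points, contradicting \eqref{25}.
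\end{proof}

\begin{proposition}
\label{II* exists}
Some genus-one fibration on $Y$ has a fiber of type $\II^*$.
\end{proposition}

\begin{proof}
Otherwise Proposition \ref{large half-fiber} applies to all fibrations. Choose
a half-fiber $F$ with at least five components. Its class has a nef partner
$g$, by Proposition \ref{nef partner}. Since $g\cdot F=1$, all components of
$F$ but one are orthogonal to $g$. So they are vertical for the fibration
defined by $g$, and they lie in simple fibers by Lemma
\ref{no common component}. These simple fibers thus contain at least four
$(-2)$-curves, contradicting Proposition \ref{large half-fiber}.
\end{proof}

\section{Families and liftings}
\label{families}

A \emph{family of Enriques surfaces} over a ring is a proper flat algebraic
space of finite presentation whose geometric fibers are Enriques surfaces. In
this section we establish two properties of the fiber at $p=2$ for a family
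$\foY$ over $\ZZ$. Both are due to Schr\"oer (\cite{Sch23}, Section 5, and
\cite{Sch21}, Theorem 7.2), and our proofs are variations on his. We use the
following results.

\begin{enumerate}
\item[(A1)]
For any family of Enriques surfaces, the group scheme $\Pic^\tau$ is finite
and locally free of order two, and $\Num=\Pic/\Pic^\tau$ is a local system of
free abelian groups of rank ten (\cite{EHS}, Corollary 4.3).

\item[(A2)]
The scheme $\Spec(\ZZ)$ is simply connected (Minkowski). The only finite flat
group schemes of order two over $\ZZ$ are $\ZZ/2\ZZ$ and $\mu_2$ (\cite{TO}).

\item[(A3)]
If a smooth proper variety $X$ over $\QQ$ has a smooth proper model over
$\ZZ_p$ for every prime $p$, then $H^j(X,\Omega^i_X)=0$ for $i\neq j$ and
$i+j\leq3$ (\cite{Fo93}, Theorem 1 and the remark following it). In
particular, $X$ is not a K3 surface.

\item[(A4)]
Let $Y$ be a smooth $\FF_2$-scheme with Frobenius map $\Fr$. If $Y$ has a flat
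lifting to $\ZZ/4\ZZ$, then
$\tau_{\leq1}\Fr_*\Omega^\bullet_Y\simeq\O_Y\oplus\Omega^1_Y[-1]$ in the
derived category of $\O_Y$-modules (\cite{DI}, Theorem 2.1).
\end{enumerate}

\begin{proposition}
\label{constant}
Let $\foY$ be a family of Enriques surfaces over $\ZZ$. Then each
$\foY\otimes\ZZ_p$ is a projective scheme, and $\Pic_{\foY/\ZZ}$ is constant.
\end{proposition}

\begin{proof}
By (A1) and (A2), the local system $\Num_{\foY/\ZZ}$ is constant. The preimage
in $\Pic_{\foY/\ZZ}$ of any of its sections is a torsor under $\Pic^\tau$. In
particular, twice any section lifts to a section of $\Pic_{\foY/\ZZ}$. Over
$\ZZ_p$ this lift comes from an invertible sheaf, because $\Br(\ZZ_p)=0$.
Starting with a class that is ample on $\foY\otimes\FF_p$, we see that
$\foY\otimes\ZZ_p$ is projective.

If $\Pic^\tau=\ZZ/2\ZZ$, the above torsors are trivial by (A2), and the Picard
scheme is constant. It remains to exclude $\Pic^\tau=\mu_2$. The square of the
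relative dualizing sheaf is trivial, by (A1) and $\Pic(\ZZ)=0$. A
trivialization defines an \'etale double covering of $\foY\otimes\ZZ[1/2]$,
whose generic fiber $X$ is a K3 surface. Write $X_d$ for the quadratic twist
of this covering by a scalar $d$. For $d\in\{\pm1,\pm2\}$, the K3 surface
$X_d$ has a smooth projective model over $\ZZ_p$ for every odd $p$.

If $\Pic^\tau=\mu_2$, the geometric fiber at $p=2$ has a unique connected
\'etale double covering \cite{BM}. It descends to $\FF_2$, because
$H^2(\FF_2,\ZZ/2\ZZ)=0$, and then lifts to an \'etale covering of
$\foY\otimes\ZZ_2$. The generic fiber of this lift is geometrically connected.
Over $\bar{\QQ}_2$ an Enriques surface has only one connected \'etale double
covering, so this generic fiber is the twist of $X\otimes\QQ_2$ by some
$d\in\QQ_2^\times$. Modulo squares, $\QQ_2^\times$ is generated by $-1$, $2$
and $5$. Twisting our lift by the unramified quadratic extension of $\ZZ_2$
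replaces $d$ by $5d$, so we may assume $d\in\{\pm1,\pm2\}$. Then $X_d$ has a
smooth projective model over every $\ZZ_p$, contradicting (A3).
\end{proof}

\begin{proposition}
\label{no vector field}
Let $Y$ be an Enriques surface over $\FF_2$ such that $\bY$ is classical. If
$Y$ has a flat lifting to $\ZZ/4\ZZ$, then it has no non-zero global vector
field.
\end{proposition}

\begin{proof}
Consider the complex $\shK^\bullet=\omega_Y\otimes\Fr_*\Omega^\bullet_Y$. By
(A4), its hypercohomology satisfies
$$
\HH^0(\shK^\bullet)=H^0(\omega_Y)=0\qquad\text{and}\qquad
\HH^1(\shK^\bullet)\simeq H^1(\omega_Y)\oplus H^0(\omega_Y\otimes\Omega^1_Y).
$$
The last summand is the space of vector fields, so it suffices to show
$\HH^1(\shK^\bullet)=0$.

Since $\Fr^*\omega_Y=\omega_Y^{\otimes2}$ is trivial, the projection formula
gives $H^j(\shK^i)\simeq H^j(\Omega^i_Y)$. In particular $H^1(\shK^0)=0$, by
(E1). Hence $\HH^1(\shK^\bullet)$ embeds into the cokernel of the differential
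$H^0(\shK^0)\to H^0(\shK^1)$. The kernel of this map is
$\HH^0(\shK^\bullet)=0$, and both source and target are one-dimensional, again
by (E1). So the cokernel vanishes.
\end{proof}

\section{Proof of the main result}
\label{proof}

We now put the pieces together, beginning over the field with two elements.

\begin{theorem}
\label{vector field over F2}
Every Enriques surface $Y$ over $\FF_2$ with constant Picard scheme carries a
non-zero global vector field.
\end{theorem}

\begin{proof}
It suffices to find a vector field on $\bY$. By Proposition \ref{II* exists},
some fibration has a fiber $S$ of type $\II^*$. Let $f$ be the class of its
half-fibers, and label the components of $S$ as in Section \ref{form}. All
other fibers are irreducible, since $\Lambda$ has rank eight.

The eight components other than $C_1$ span a unimodular lattice. So there is a
partner of $f$ having any prescribed intersection numbers with these eight
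curves: take any partner, add a suitable combination of the eight curves, and
then add a multiple of $f$ to make the class isotropic again.

\emph{Suppose first that $S$ is a simple fiber.} Choose a partner $g$ with
$g\cdot C_2'=1$ that is orthogonal to the other seven of these curves. From
$g\cdot S=2$ we get $g\cdot C_1=0$. So Lemma \ref{dichotomy} applies. If
$g=f+C$ for a $(-2)$-curve $C$, then Proposition \ref{vector field} gives the
desired vector field.

We claim that the other alternative does not occur. Assume that $g$ is nef,
and let $\psi$ be the resulting fibration. Its half-fibers meet $C_2'$, and
$\eta$ vanishes on this curve by Lemma \ref{even part}. By Lemma
\ref{smooth half-fiber}, neither of them is smooth. The eight components of
$S$ other than $C_2'$ form a Dynkin diagram $D_8$ and lie in a single fiber
$S'$ of $\psi$. The root lattice of $S'$ thus has rank eight, and all other
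fibers of $\psi$ are irreducible. In particular, $\psi$ has a half-fiber that
is irreducible and not smooth. By Lemma \ref{restriction}~(ii), the fiber $S'$
has type $\II^*$. The curve $C_6$ has three neighbors in $S'$, so it is the
branch vertex, and its neighbor $C_4'$ has multiplicity at least three in
$S'$. Since $C_2'$ meets $C_4'$ and is not a component of $S'$, we get
$$
3\leq S'\cdot C_2'\leq2g\cdot C_2'=2,
$$
which is absurd.

\emph{Suppose now that $S$ is a half-fiber.} Choose a partner $g$ orthogonal
to the eight components other than $C_1$. Then $g\cdot C_1=1$, and Lemma
\ref{dichotomy} applies again. If $g=f+C$, we conclude with Proposition
\ref{vector field}. If $g$ is nef, our eight curves span a lattice $E_8$
inside one fiber of the resulting fibration. This fiber has type $\II^*$, and
it is simple by Lemma \ref{no common component}. So we are back in the first
case.
\end{proof}

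\begin{theorem}
\label{main}
No family of Enriques surfaces over $\ZZ$ exists.
\end{theorem}

\begin{proof}
Let $\foY$ be such a family, and set $Y=\foY\otimes\FF_2$. By Proposition
\ref{constant} the Picard scheme of $Y$ is constant. So $\bY$ is classical,
and $Y$ has a non-zero vector field by Theorem \ref{vector field over F2}. On
the other hand, $\foY\otimes\ZZ/4\ZZ$ is a flat lifting of $Y$. This
contradicts Proposition \ref{no vector field}.
\end{proof}

\end{document}
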